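\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\lh}{{\rm lh}}
\newcommand{\rest}{{\restriction}}
\newcommand{\QED}{\hfill\rule{6pt}{6pt}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Topological density of ultraproducts of Boolean algebras:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ros\l anowski and Shelah proved that for a regular cardinal
$\theta=\theta^\kappa$ there are $\kappa$ Boolean algebras of topological
density $\theta^+$, none of them $\theta$-linked, whose non-principal
ultraproducts all have topological density at most $\theta$. We give a short,
self-contained proof based on the tree of one-to-one sequences. It does not
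need the regularity of $\theta$.
\end{abstract}

\noindent{\em 2020 Mathematics Subject Classification}\\
primary: 03G05, 03E05,\quad secondary: 03C20, 05C63

\setcounter{section}{-1}

\section{Introduction}
The topological density $d(B)$ of a Boolean algebra $B$ is the least number of
centered sets which cover $B\setminus\{0\}$. If we only ask that any two
members of each set have a nonzero meet, we obtain the invariant
$d_2(B)\leq d(B)$. Monk asked whether the inequality
\[d(\prod_{\gamma<\kappa}B_\gamma/D)<
\|\prod_{\gamma<\kappa}d(B_\gamma)/D\|\]
can occur for an ultrafilter $D$ on $\kappa$. Ros\l anowski and Shelah gave a
strong affirmative answer in ZFC \cite[Theorem 2.7]{RoSh}:
\begin{quotation}
\noindent{\em If $\theta$ is regular and $\theta^\kappa=\theta$, then some
Boolean algebras $B_\gamma$ ($\gamma<\kappa$) satisfy
$d_2(B_\gamma)=d(B_\gamma)=\theta^+$, while
$d(\prod_{\gamma<\kappa}B_\gamma/D)\leq\theta$ whenever $D$ is a non-principal
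ultrafilter on $\kappa$.}
\end{quotation}
The purpose of this note is to prove this theorem in a simpler way. The
hypothesis that $\theta$ is regular disappears along the way, and the bound
$2^\theta$ on the size of the algebras is kept.

In section 1 we prove two elementary lemmas about the tree of one-to-one
functions from ordinals into $\theta$. The first splits the tree, by levels,
into parts which cannot be covered by $\theta$ antichains. The second reduces
the comparison of two finite antichains to the comparison of corresponding
nodes.

In section 2 the finite antichains of each part are turned into a Boolean
algebra, and we compute $d$ and $d_2$ of this algebra.

The third section treats the ultraproduct. We divide the $\kappa$-sequences of
finite antichains into $\theta$ classes so that two sequences from the same
class are compatible on all coordinates, with at most one exception. The
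theorem follows at once.
\bigskip

\noindent{\bf History:} The question is Problem 9 of \cite{Mo}. Koppelberg and
Shelah \cite[Theorem A]{KoSh} showed that the inequality is consistent. Besides
the theorem above, \cite{RoSh} contains another ZFC example (Corollary 2.6
there). That example is easier and has a wider gap, but it needs a singular
strong limit cardinal and an $\aleph_1$-incomplete ultrafilter, and its factors
have small $d_2$. It does not give the theorem, for which we know of no proof
other than the original one.

The original proof starts from a dominating family in ${}^\theta\theta$ and
builds guessing sequences on disjoint stationary subsets of $\theta^+$. It then
colours a dense subset of the product by eight invariants, and analyses the
colour classes through closures of sets of ordinals and a limit argument. None
of these tools is used here. We do keep the general plan of \cite{RoSh}: the
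factors live on disjoint subsets of $\theta^+$, and a dense subset of their
product is coloured with $\theta$ colours.

The central idea below is borrowed from Hajnal \cite{Ha}, who found two graphs
of chromatic number $\theta^+$ whose product has chromatic number $\theta$. One
takes one-to-one sequences with lengths in two disjoint sets, and colours a
pair of sequences by the value of the longer at the length of the shorter (see
also Rinot's adaptation in \cite{Ri}). Lemma \ref{large} is not new either: it
combines a diagonal argument going back to Kurepa \cite{Ku} with Ulam's matrix
\cite{Ul}. The partial order of finite antichains of a tree is a standard
device (compare \cite{BMR}). What we add is Lemma \ref{pattern}, and the
observation that with its help Hajnal's colouring handles finite antichains in
$\kappa$ factors simultaneously.
\bigskip

\noindent{\bf Notation:} The letters $\kappa,\theta$ denote infinite cardinals,
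and $\|X\|$ is the cardinality of $X$. A subset of a Boolean algebra $B$ is
{\em linked} if any two of its members have a nonzero meet, and {\em centered}
if any finitely many do. A set $X\subseteq B\setminus\{0\}$ is {\em dense} if
every nonzero element lies above a member of $X$. If a dense set is the union
of $\mu$ centered sets, then $d(B)\leq\mu$, as one sees by closing these sets
upwards.

\section{The tree of one-to-one sequences}
Fix an infinite cardinal $\theta$.

\begin{definition}
\begin{enumerate}
\item $T$ is the set of all one-to-one functions
$t:\alpha\longrightarrow\theta$ with $\alpha<\theta^+$. We call $t$ a {\em
node} and $\lh(t)=\alpha$ its {\em length}.
\item Nodes $s,t$ are {\em comparable} if $s\subseteq t$ or $t\subseteq s$. An
{\em antichain} is a set of nodes in which no two distinct members are
comparable.
\item For $S\subseteq\theta^+$ let $T_S=\{t\in T:\lh(t)\in S\}$. The set $S$ is
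{\em small} if $T_S$ can be covered by $\theta$ antichains, and {\em large}
otherwise.
\end{enumerate}
\end{definition}
Observe that the union of two comparable nodes is a node, and that comparable
nodes of the same length are equal.

\begin{lemma}
\label{large}
There are $\theta^+$ pairwise disjoint large subsets of $\theta^+$.
\end{lemma}

\noindent PROOF: We first show that $\theta^+$ is large. Otherwise some
$c:T\longrightarrow\theta$ gives distinct values to distinct comparable nodes.
Define $f(\alpha)=c(f\rest\alpha)$ by recursion on $\alpha<\theta^+$. This is
legitimate, because each $f\rest\alpha$ is a node: for $\beta<\beta'<\alpha$
the nodes $f\rest\beta$, $f\rest\beta'$ are distinct and comparable, so
$f(\beta)\neq f(\beta')$. But then $f$ maps $\theta^+$ one-to-one into
$\theta$, which is absurd.

Singletons are small, and a union of at most $\theta$ small sets is small. For
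$\beta<\theta^+$ choose a one-to-one function
$e_\beta:\beta\longrightarrow\theta$, and let
\[S_{\alpha,\xi}=\{\beta\in(\alpha,\theta^+):e_\beta(\alpha)=\xi\}
\qquad(\alpha<\theta^+,\ \xi<\theta).\]
For each $\alpha$ we have
$\theta^+=(\alpha+1)\cup\bigcup_{\xi<\theta}S_{\alpha,\xi}$, so
$S_{\alpha,\xi}$ is large for some $\xi$. A single $\xi$ works for $\theta^+$
many $\alpha$. The corresponding sets $S_{\alpha,\xi}$ are pairwise disjoint,
since the functions $e_\beta$ are one-to-one. \QED

For every finite antichain $p$ we fix an enumeration
$p=\{p_l:l<\|p\|\}$.

\begin{definition}
For incomparable nodes $s,t$ let $\Delta(s,t)$ be the least ordinal at which
both are defined and their values differ. The {\em pattern} of a finite
antichain $p$ consists of the number $\|p\|$ and the function
\[(l,m)\longmapsto p_l\big(\Delta(p_l,p_m)\big)\qquad
(l,m<\|p\|,\ l\neq m).\]
\end{definition}
There are at most $\theta$ patterns.

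\begin{lemma}
\label{pattern}
Let $p,q$ be finite antichains with the same pattern. If $p\cup q$ is not an
antichain, then for some $l$ the nodes $p_l,q_l$ are comparable and have
different lengths.
\end{lemma}

\noindent PROOF: Some $p_l$ and $q_m$ are distinct and comparable, so they have
different lengths and $u=p_l\cup q_m$ is a node. We have to show that $l=m$.
Suppose not, and let $\xi=\Delta(p_l,p_m)$, $\zeta=\Delta(q_l,q_m)$. As the
patterns agree, we may put
\[a=p_l(\xi)=q_l(\zeta),\qquad b=p_m(\xi)=q_m(\zeta).\]
Then $a\neq b$, $u(\xi)=a$ and $u(\zeta)=b$. Since $p_m$ is one-to-one,
$u\rest\xi=p_m\rest\xi$ omits the value $b$, and hence $\xi\leq\zeta$. Since
$q_l$ is one-to-one, $u\rest\zeta=q_l\rest\zeta$ omits the value $a$, and hence
$\zeta\leq\xi$. So $\xi=\zeta$ and $a=b$, a contradiction. \QED

\section{The algebras}

\begin{definition}
For $S\subseteq\theta^+$ let $P_S$ be the set of finite antichains of $T_S$,
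and let $X_S$ be the set of maximal antichains of $T_S$. For $p\in P_S$ put
\[[p]=\{A\in X_S:p\subseteq A\}.\]
$B(S)$ is the algebra of subsets of $X_S$ generated by the sets $[\{t\}]$ for
$t\in T_S$.
\end{definition}
Every $[p]$ belongs to $B(S)$, and $\|B(S)\|\leq\|T\|=2^\theta$.

\begin{fact}
\label{basic}
\begin{enumerate}
\item For $p^0,\ldots,p^{k-1}\in P_S$, the meet
$[p^0]\wedge\ldots\wedge[p^{k-1}]$ is nonzero if and only if $p^i\cup p^j$ is
an antichain for all $i<j<k$.
\item The set $\{[p]:p\in P_S\}$ is dense in $B(S)$.
\end{enumerate}
\end{fact}

\noindent PROOF: 1)\ \ The condition says that $\bigcup_{i<k}p^i$ is an
antichain, and every antichain extends to a maximal one.
\smallskip

\noindent 2)\ \ A nonzero element of $B(S)$ contains a nonempty set of the form
\[b=\{A\in X_S:F\subseteq A\ \&\ G\cap A=\emptyset\},\]
where $F,G\subseteq T_S$ are finite. Take $A\in b$. By the maximality of $A$,
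each $t\in G$ is comparable with some $s_t\in A$, and $s_t\neq t$. Then
$p=F\cup\{s_t:t\in G\}$ is a finite subset of $A$, and $A\in[p]\subseteq b$.
\QED

\begin{proposition}
\label{factor}
If $S\subseteq\theta^+$ is large, then $d_2(B(S))=d(B(S))=\theta^+$.
\end{proposition}

\noindent PROOF: If $Y\subseteq B(S)$ is linked, then
$\{t\in T_S:[\{t\}]\in Y\}$ is an antichain. All the elements $[\{t\}]$ are
nonzero and $S$ is large, so $d_2(B(S))>\theta$.

For the upper bound, classify the antichains $p\in P_S$ by their pattern and by
the sequence $\langle\lh(p_l):l<\|p\|\rangle$. There are at most $\theta^+$
classes. By \ref{pattern}, the union of two members of one class is an
antichain. So by \ref{basic} the classes divide a dense subset of $B(S)$ into
centered sets, and $d(B(S))\leq\theta^+$. \QED

\section{The ultraproduct}

\begin{theorem}
\label{main}
Let $\kappa,\theta$ be infinite cardinals with $\theta^\kappa=\theta$. There
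are Boolean algebras $B_\gamma$ ($\gamma<\kappa$), each of size at most
$2^\theta$, such that
\begin{description}
\item[(a)] $d_2(B_\gamma)=d(B_\gamma)=\theta^+$ for all $\gamma<\kappa$,
\item[(b)] $d(\prod_{\gamma<\kappa}B_\gamma/D)\leq\theta$ for all non-principal
ultrafilters $D$ on $\kappa$.
\end{description}
\end{theorem}

\noindent PROOF: Since $\kappa<\theta$, Lemma \ref{large} provides pairwise
disjoint large sets $S_\gamma$ for $\gamma<\kappa$. Let $B_\gamma=B(S_\gamma)$.
Clause (a) holds by \ref{factor}.

Let $P=\prod_{\gamma<\kappa}P_{S_\gamma}$. The {\em type} of a sequence
$\bar p=\langle p^\gamma:\gamma<\kappa\rangle\in P$ consists of
\begin{description}
\item[(i)] the sequence of the patterns of the antichains $p^\gamma$, and
\item[(ii)] the partial function from $(\kappa\times\omega)^2$ to $\theta$
given by
\[(\gamma,l,\delta,m)\longmapsto p^\delta_m\big(\lh(p^\gamma_l)\big),\]
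which is defined exactly when $l<\|p^\gamma\|$, $m<\|p^\delta\|$ and
$\lh(p^\gamma_l)<\lh(p^\delta_m)$.
\end{description}
The number of types is at most $\theta^\kappa=\theta$.

\begin{claim}
\label{one}
If $\bar p,\bar q\in P$ have the same type, then there is at most one
$\gamma<\kappa$ for which $p^\gamma\cup q^\gamma$ is not an antichain.
\end{claim}

\noindent Proof of the claim:\ \ Suppose that $\gamma\neq\delta$ are two such
coordinates. By (i) and \ref{pattern} there are $l,m$ such that each of the
pairs
\[(s,s')=(p^\gamma_l,q^\gamma_l),\qquad(t,t')=(p^\delta_m,q^\delta_m)\]
consists of comparable nodes of different lengths. As
$S_\gamma\cap S_\delta=\emptyset$, we have $\lh(s)\neq\lh(t)$, and by symmetry
we may assume $\lh(s)<\lh(t)$. Now (ii) gives $\lh(s')<\lh(t')$ and
\[t(\lh(s))=t'(\lh(s')).\]
The function $t\cup t'$ is one-to-one, so $\lh(s)=\lh(s')$. This contradiction
proves the claim.
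\medskip

Let $D$ be a non-principal ultrafilter on $\kappa$, and for $\bar p\in P$ put
\[x_{\bar p}=\langle[p^\gamma]:\gamma<\kappa\rangle/D.\]
Every nonzero element of $\prod_{\gamma<\kappa}B_\gamma/D$ has a representative
with no zero coordinate. So by \ref{basic}(2) the elements $x_{\bar p}$ form a
dense set.

Consider finitely many sequences $\bar p^{\,0},\ldots,\bar p^{\,k-1}\in P$ of
the same type. By \ref{one}, each pair of them has at most one exceptional
coordinate. At all the remaining coordinates the $k$ corresponding elements of
$B_\gamma$ have a nonzero meet, by \ref{basic}(1). These coordinates form a
cofinite set, which belongs to $D$, and therefore
$x_{\bar p^{\,0}}\wedge\ldots\wedge x_{\bar p^{\,k-1}}\neq 0$. Thus the types
divide a dense set into at most $\theta$ centered sets, and (b) follows. \QED

\noindent{\bf Remark:}\ \ 1.\ For the algebras of \ref{main} we have
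\[d(\prod_{\gamma<\kappa}B_\gamma/D)\leq\theta<\theta^+\leq
\|\prod_{\gamma<\kappa}d(B_\gamma)/D\|,\]
which is the inequality Monk asked about.

\noindent 2.\ Because $\theta$ may be singular, the choice $\theta=2^\kappa$ is
always available. In particular, ZFC gives a sequence of $\aleph_0$ algebras of
size at most $2^{2^{\aleph_0}}$ and of topological density $(2^{\aleph_0})^+$
whose non-principal ultraproducts have topological density at most
$2^{\aleph_0}$.

\end{document}
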